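\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{qst}[thm]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\theenumi}{\roman{enumi}}
\numberwithin{equation}{section}

\title[Families of divisors via Nakayama's lemma]{Continuous families of divisors and paracanonical systems via Nakayama's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

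\begin{abstract}
Let $L$ be a line bundle on a smooth complex projective variety $X$ and let $v\in H^1(\OO_X)$ be a direction such that cup product with $v$ is exact at $H^1(L)$. By a theorem of Mendes Lopes, Pardini and Pirola, every section of $L$ that deforms to first order along $v$ deforms analytically. We deduce this from one long exact sequence and Nakayama's lemma, with no order by order construction and no approximation theorem.

The same sequence gives a short proof of their inequality $p_g\ge \chi(K_X)+q-1$, in a sharper form, and of its relation with the main paracanonical system. We also correct their numerical criterion for equality.

\noindent{\em 2020 Mathematics Subject Classification:} 14C20, 14K30, 32G10.
\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

On an irregular variety an effective divisor may move out of its linear system, and it is a classical problem to recognize when it does. The first order condition is the vanishing of a cup product, but in general there are further obstructions. This note is about a criterion for their vanishing, due to Mendes Lopes, Pardini and Pirola \cite{MPP}, and about its application to canonical divisors.

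Let $X$ be a smooth projective variety. For $\lambda\in\NS(X)$, write $\Pic^\lambda(X)$ and $\Div^\lambda(X)$ for the spaces of line bundles and of effective divisors of class $\lambda$. The {\em continuous rank} $\rho(\lambda)$ is the least value of $h^0$ on $\Pic^\lambda(X)$. When it is positive, a unique component $\Div^\lambda(X)_{main}$ of $\Div^\lambda(X)$ dominates $\Pic^\lambda(X)$. A nonzero vector $v\in H^1(\OO_X)$ is called {\em $k$-transversal} to a line bundle $L$ if
$$H^{k-1}(L)\xrightarrow{\ \cup v\ }H^k(L)\xrightarrow{\ \cup v\ }H^{k+1}(L)$$
is exact. Our first aim is a short proof of \cite[Thm.~1.1]{MPP}:

\begin{thm}\label{thm:limit}
Let $L$ be a line bundle of class $\lambda$ on a smooth projective variety $X$. Let $s\in H^0(L)$ and $v\in H^1(\OO_X)$ be nonzero with $s\cup v=0$, and let $D$ be the divisor of $s$.
\begin{enumerate}
\item If $v$ is $1$-transversal to $L$, then $D$ lies in the closure of $\Div^\lambda(X)\setminus|L|$.
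\item If $v$ is $k$-transversal to $L$ for all $k>0$ and $\chi(L)>0$, then $\rho(\lambda)=\chi(L)$ and $D\in\Div^\lambda(X)_{main}$.
\end{enumerate}
\end{thm}

The original proof builds a formal deformation of $s$ by computing, in Dolbeault cohomology, obstructions that lie in $H^1$ of all the powers of $L$. It then applies Artin's approximation theorem, and for (ii) also the tangent cone theorem of Green and Lazarsfeld \cite{GL1}. The simplest proof of (i) that we know of is that of Castorena and Pirola \cite[Prop.~1.1]{CP}, who treat vector bundles under a weaker hypothesis. They too solve a $\bar\partial$-equation order by order and then use Artin's theorem.

Here no deformation is constructed by hand. The cohomology groups of the family $L\otimes\exp(tv)$ are finite modules $M^k$ over $\C\{t\}$, and by Nakayama's lemma $k$-transversality forces $tM^k=0$ (Proposition \ref{prop:key}). Both parts of the theorem are read off from this.

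The mechanism is borrowed from topology, where exactness of the mod $p$ Bockstein complex means that the $p$-local cohomology is killed by $p$ (\cite[\S3.E]{Ha}). Papadima and Suciu \cite{PS} use an analogue for cup product with a degree one class and infinite cyclic covers. The interpretation of $\cup v$ as the derivative of the cohomology of the family comes from \cite[\S1]{GL1}.
\medskip

Next we consider the {\em paracanonical system} $\cP:=\Div^\kappa(X)$, where $\kappa$ is the class of $K_X$, and its main component $\cP_{main}$. We set
$$h(X):=h^{0,n-1}(X)+h^{0,n-3}(X)+\cdots,\qquad n=\dim X,$$
and we refer to \S\ref{ssec:alb} for the terminology on fibrations.

\begin{thm}\label{thm:para}
Let $X$ be a smooth projective variety of dimension $n\ge3$ with $q\ge n+1$ and with no Albanese general type fibration. Then $\chi:=\chi(K_X)\ge q-n>0$, and:
\begin{enumerate}
\item $p_g\ge\chi+q-1+(n-2)(q-n-1)$; in particular, $p_g\ge \chi+q-1$;
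\item $p_g=\chi+q-1$ if and only if $|K_X|\subset\cP_{main}$;
\item if $p_g=\chi+q-1$, then $q=n+1$;
\item $p_g=\chi+q-1$ if and only if $q=n+1$ and $h(X)=2^n-1$. In that case $h^{0,i}(X)=\binom{n+1}{i}$ for all $i<n$, and $\binom{h(X)}{n}$ is odd.
\end{enumerate}
\end{thm}

The bound $\chi\ge q-n$ is due to Pareschi and Popa, and we quote it, as is done in \cite{MPP}. The inequality $p_g\ge\chi+q-1$ and parts (ii) and (iii) are those of \cite[Thm.~1.2]{MPP}. They are proved there by studying an incidence variety and the tangent spaces to its image in $|K_X|$, using Theorem \ref{thm:limit} and the structure theory of \cite{GL2}. We only estimate, from above and from below, the rank of $\cup v\colon H^0(K_X)\to H^1(K_X)$ for a single $v$. The lower estimate is a Castelnuovo--de Franchis count on a Grassmannian, which also occurs in the original proof of (iii).

Part (iv) differs from \cite[Thm.~1.2(iv)]{MPP}, and necessarily so. That statement assumes that $0$ is isolated in the loci
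$$V_k(X):=\{\eta\in\Pic^0(X)\mid H^k(K_X\otimes\eta)\ne0\},\qquad k>0,$$
and asserts that $p_g=\chi+q-1$ if and only if $q=n+1$ and $\binom{h(X)}{n}$ is odd. We prove the ``only if'' direction with no assumption on $V_k(X)$. The ``if'' direction is false, as Example \ref{ex:parity} shows.

We do not revisit the results on surfaces in \cite[Thm.~1.3]{MPP}.
\bigskip

{\bf Notation and conventions:} The ground field is $\C$. We write $q=h^1(\OO_X)$, $p_g=h^0(K_X)$ and $h^{0,i}=h^i(\OO_X)$. Statements of \cite{MPP} are quoted from, and numbered as in, the arXiv version. No result of that paper is used in the proofs.

\section{Preliminaries}

\subsection{The cohomology of a one-parameter family}\label{ssec:family}

Fix a line bundle $L$ of class $\lambda$ on $X$ and $0\ne v\in H^1(\OO_X)$. Choose transition functions $g_{ij}$ for $L$ and a cocycle $a_{ij}$ representing $v$. Let $\Delta\subset\C$ be a disc centred at $0$, with coordinate $t$, which we shrink as needed. The functions $g_{ij}\exp(ta_{ij})$ define a line bundle $\cL$ on $X\times\Delta$. Its restriction to $X\times\{\tau\}$ is $L_\tau:=L\otimes\exp(\tau v)$, and $L_\tau\not\cong L$ for small $\tau\ne0$.

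Let $\pi\colon X\times\Delta\to\Delta$ be the projection. The sheaves $R^k\pi_*\cL$ are coherent by Grauert's direct image theorem (\cite[Ch.~10]{GR}), so the stalks
$$M^k:=(R^k\pi_*\cL)_0$$
are finitely generated $\C\{t\}$-modules. The sequence $0\to\cL\xrightarrow{t}\cL\to L\to0$ gives the long exact sequence
\begin{equation}\label{eq:les}
0\to M^0\xrightarrow{t}M^0\xrightarrow{r}H^0(L)\xrightarrow{\delta}M^1\xrightarrow{t}M^1\xrightarrow{r}H^1(L)\xrightarrow{\delta}M^2\to\cdots
\end{equation}
The composition $r\delta$ is the connecting map of $0\to L\to\cL/t^2\cL\to L\to0$. Since $\cL/t^2\cL$ has transition functions $g_{ij}(1+ta_{ij})$, the class of this extension in $\Ext^1(L,L)=H^1(\OO_X)$ is $v$. Hence
\begin{equation}\label{eq:cup}
r\delta=\pm\cup v\colon H^k(L)\to H^{k+1}(L).
\end{equation}

For $\Delta$ small, the sheaves $R^k\pi_*\cL$ are locally free on $\Delta\setminus\{0\}$. So for $\tau\ne0$ multiplication by $t-\tau$ is injective on them, and the analogue of \eqref{eq:les} at $\tau$ gives
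\begin{equation}\label{eq:rank}
h^k(L_\tau)=\rk M^k\qquad\text{for } 0\ne\tau\in\Delta.
\end{equation}

\subsection{The main component}

By semicontinuity, $h^0$ takes the value $\rho(\lambda)$ on a dense Zariski open set $U\subseteq\Pic^\lambda(X)$. If $\rho(\lambda)>0$, the part of $\Div^\lambda(X)$ over $U$ is a $\pp^{\rho(\lambda)-1}$-bundle. Its closure is $\Div^\lambda(X)_{main}$, which is thus irreducible of dimension $\rho(\lambda)+q-1$.

\begin{lem}\label{lem:limit}
Let $0\ne s\in r(M^0)$ and let $D$ be its divisor. Then $D$ lies in the closure of $\Div^\lambda(X)\setminus|L|$. If moreover $\rk M^0=\rho(\lambda)$, then $D\in\Div^\lambda(X)_{main}$.
\end{lem}
\begin{proof}
For $\Delta$ small, $s$ extends to a section of $\cL$. This section cuts out divisors $D_\tau\in|L_\tau|$ that tend to $D$, and $D_\tau\notin|L|$ for $\tau\ne0$. If $\rk M^0=\rho(\lambda)$, then $L_\tau\in U$ for $\tau\neq0$ by \eqref{eq:rank}, so $D_\tau$ is in the main component.
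\end{proof}

\subsection{Albanese dimension and generic vanishing}\label{ssec:alb}

This subsection is needed only for Theorem \ref{thm:para}.

A smooth projective variety has {\em maximal Albanese dimension} if its global $1$-forms span the cotangent space at a general point. It is {\em of Albanese general type} if, in addition, its irregularity exceeds its dimension. An {\em Albanese general type fibration} of $X$ is a morphism with connected fibres onto a normal variety $Y$, with $0<\dim Y<\dim X$, whose smooth models are of Albanese general type.

\begin{thm}[Catanese {\cite[Thm.~1.14]{Ca}}, Ran \cite{Ran}]\label{thm:cr}
Assume $q\ge n=\dim X$. Then $X$ has no Albanese general type fibration if and only if $\omega_1\wedge\dots\wedge\omega_n\ne0$ for all linearly independent $\omega_1,\dots,\omega_n\in H^0(\Omega^1_X)$.
\end{thm}

In particular, such an $X$ has maximal Albanese dimension.

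\begin{thm}[Green--Lazarsfeld, Pareschi--Popa]\label{thm:gv}
Let $X$ have maximal Albanese dimension.
\begin{enumerate}
\item {\rm(\cite[Thm.~1]{GL1})} For general $\eta\in\Pic^0(X)$ and all $k>0$ one has $H^k(K_X\otimes\eta)=0$. Hence $\rho(\kappa)=\chi(K_X)$.
\item {\rm(\cite[Thm.~A]{PP})} If $X$ has no Albanese general type fibration, then $\chi(K_X)\ge q-\dim X$.
\end{enumerate}
\end{thm}

\section{Proof of Theorem \ref{thm:limit}}

We keep the notation of \S\ref{ssec:family}. The theorem rests on the following statement.

\begin{prop}\label{prop:key}
If $v$ is $k$-transversal to $L$, then $tM^k=0$.
\end{prop}

We first show how it implies the theorem.

\begin{proof}[Proof of Thm.~\ref{thm:limit}]
(i) By Proposition \ref{prop:key} we have $tM^1=0$, so $r\colon M^1\to H^1(L)$ is injective by \eqref{eq:les}. Since $r\delta s=\pm s\cup v=0$, we get $\delta s=0$, that is, $s\in r(M^0)$. Now apply Lemma \ref{lem:limit}.
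\smallskip

(ii) By Proposition \ref{prop:key} and \eqref{eq:rank}, for small $\tau\ne0$ the bundle $L_\tau$ has no higher cohomology. By semicontinuity the same holds for a general point of $\Pic^\lambda(X)$. Therefore $\rho(\lambda)=\chi(L)=h^0(L_\tau)=\rk M^0$. We saw in (i) that $s\in r(M^0)$, so Lemma \ref{lem:limit} gives $D\in\Div^\lambda(X)_{main}$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:key}]
Let $m\in M^k$. Since $\delta r=0$, the class $rm\in H^k(L)$ is killed by $r\delta=\pm\cup v$. By transversality, $rm=r\delta g$ for some $g\in H^{k-1}(L)$, and so $m-\delta g\in\ker r=tM^k$. Multiplying by $t$ and using $t\delta=0$, we find $tm\in t^2M^k$. Thus $tM^k=t\cdot tM^k$, and $tM^k=0$ by Nakayama's lemma.
\end{proof}

\begin{rem}
The proof of (i) extends $s$ to a holomorphic section along the straight line $L\otimes\exp(tv)$ itself. So it also gives \cite[Prop.~3.1]{MPP}, with convergent in place of formal power series.

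Nothing is lost by requiring $v\ne0$. If $q>0$ and the complex defined by $v=0$ is exact at $H^k(L)$, then $H^k(L)=0$, and $v$ may be replaced by any nonzero vector.
\end{rem}

\section{Paracanonical systems}

\subsection{Two estimates}

For $0\ne v\in H^1(\OO_X)$, let $N_v$ be the kernel of $\cup v\colon H^0(L)\to H^1(L)$. The first estimate holds for every $L$ and needs no transversality.

\begin{lem}\label{lem:upper}
One has $\dim N_v\ge\rho(\lambda)$. If equality holds, then the divisor of every nonzero $s\in N_v$ is in $\Div^\lambda(X)_{main}$.
\end{lem}
\begin{proof}
By \eqref{eq:les}, the module $M^0$ is torsion free, hence free, and $M^0/tM^0\cong r(M^0)=\ker\delta$. By \eqref{eq:cup}, $\ker\delta\subseteq N_v$. Using \eqref{eq:rank} we get
$$\rho(\lambda)\le\rk M^0=\dim r(M^0)\le\dim N_v.$$
If the two ends agree, then $N_v=r(M^0)$ and $\rk M^0=\rho(\lambda)$, so Lemma \ref{lem:limit} applies.
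\end{proof}

For the rest of the section $X$ is as in Theorem \ref{thm:para} and $L=K_X$. Set $A^i:=H^i(\OO_X)$ and $V:=A^1$. By Hodge theory the algebra $A=\bigoplus_iA^i$ is the complex conjugate of the algebra of holomorphic forms, so Theorem \ref{thm:cr} says:
\begin{equation}\label{eq:cr}
v_1\cdots v_n\ne0\text{ in }A^n\quad\text{for all linearly independent }v_1,\dots,v_n\in V.
\end{equation}
By Serre duality, $\cup v\colon H^0(K_X)\to H^1(K_X)$ is, up to sign, the transpose of $v\colon A^{n-1}\to A^n$. Hence
\begin{equation}\label{eq:dual}
N_v=(vA^{n-1})^\perp\subseteq H^0(K_X)=(A^n)^\vee.
\end{equation}

\begin{lem}\label{lem:lower}
For every $0\ne v\in V$ one has $\dim vA^{n-1}\ge(n-1)(q-n)+1$.
\end{lem}
\begin{proof}
Multiplication by $v$ induces a linear map $\bigwedge^{n-1}(V/\C v)\to vA^{n-1}$. The decomposable vectors of the source form the cone over a Grassmannian, and this cone has dimension $(n-1)(q-n)+1$. By \eqref{eq:cr} the kernel meets the cone only at $0$, so its codimension is at least $(n-1)(q-n)+1$.
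\end{proof}

\subsection{Proof of Theorem \ref{thm:para}}

By Theorem \ref{thm:gv} we have $\rho(\kappa)=\chi\ge q-n>0$.

\begin{proof}[Proof of (i) and (iii)]
For any $0\ne v\in V$, Lemma \ref{lem:upper}, \eqref{eq:dual} and Lemma \ref{lem:lower} give
\begin{equation}\label{eq:chain}
p_g-\chi\ \ge\ p_g-\dim N_v\ =\ \dim vA^{n-1}\ \ge\ (n-1)(q-n)+1.
\end{equation}
The last number equals $q-1+(n-2)(q-n-1)$. This is (i), and (iii) follows because $n\ge3$.
\end{proof}

Before going on, we record what happens when $q=n+1$. Then every element of $\bigwedge^nV$ is decomposable, so by \eqref{eq:cr} we may regard $\bigwedge^nV$ as a subspace of $A^n$. The subspace $v\wedge\bigwedge^{n-1}V$ of $vA^{n-1}$ has dimension $n$. If $p_g=\chi+q-1$, all the terms of \eqref{eq:chain} are equal to $n$, and therefore
\begin{equation}\label{eq:equal}
\dim N_v=\chi\quad\text{and}\quad vA^{n-1}=v\wedge\textstyle\bigwedge^{n-1}V\qquad\text{for every }0\ne v\in V.
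\end{equation}

\begin{proof}[Proof of (ii)]
If $|K_X|\subset\cP_{main}$, then $|K_X|$ is a proper closed subset of an irreducible variety of dimension $\chi+q-1$. So $p_g\le\chi+q-1$, and equality holds by (i).

Conversely, assume $p_g=\chi+q-1$ and let $0\ne s\in H^0(K_X)=(A^n)^\vee$. The pairing $V\times\bigwedge^nV\to\bigwedge^{n+1}V\cong\C$ is perfect. So the restriction of $s$ to $\bigwedge^nV$ is a multiple (possibly zero) of $\xi\mapsto v\wedge\xi$ for some $0\ne v\in V$. Then $s$ vanishes on $v\wedge\bigwedge^{n-1}V$, and $s\in N_v$ by \eqref{eq:equal} and \eqref{eq:dual}. Since $\dim N_v=\chi$, Lemma \ref{lem:upper} shows that the divisor of $s$ is in $\cP_{main}$.
\end{proof}

\begin{proof}[Proof of (iv)]
By (iii) we may assume $q=n+1$. For $i\le n$, a nonzero element of $\bigwedge^iV$ divides a nonzero element of $\bigwedge^nV\subseteq A^n$. Hence $\bigwedge^iV\to A^i$ is injective and $h^{0,i}\ge\binom{n+1}{i}$. We will use the identities
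$$\tbinom{n+1}{n-1}+\tbinom{n+1}{n-3}+\cdots=2^n-1,\qquad\tbinom{n+1}{n-2}+\tbinom{n+1}{n-4}+\cdots=2^n-n-1.$$
If $h(X)=2^n-1$, then
$$p_g-\chi=h(X)-(h^{0,n-2}+h^{0,n-4}+\cdots)\le n=q-1,$$
and equality holds by (i).

Conversely, assume $p_g=\chi+q-1$. Fix $i<n$ and set $m:=n-i\ge1$. For $\alpha\in A^i$ and $v_1,\dots,v_m\in V$, the product $v_1\cdots v_m\alpha$ lies in $v_1\wedge\bigwedge^{n-1}V$ by \eqref{eq:equal}. So we can define, in the exterior algebra of $V$,
$$\phi_\alpha(v_0,v_1,\dots,v_m):=v_0\wedge(v_1\cdots v_m\alpha)\in\textstyle\bigwedge^{n+1}V.$$
This multilinear map is alternating in $v_1,\dots,v_m$ and vanishes for $v_0=v_1$, so it is alternating. If $\phi_\alpha=0$, then $v_1\cdots v_m\alpha=0$ for all $v_1,\dots,v_m$. In other words, the holomorphic $i$-form $\bar\alpha$ is killed by every wedge product of $n-i$ global $1$-forms. As these $1$-forms span the cotangent space at a general point, $\alpha=0$.

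Thus $\alpha\mapsto\phi_\alpha$ embeds $A^i$ in $\Hom(\bigwedge^{m+1}V,\bigwedge^{n+1}V)$, which has dimension $\binom{n+1}{i}$. It follows that $h^{0,i}=\binom{n+1}{i}$ for all $i<n$, and so $h(X)=2^n-1$. Finally, $\binom{2^n-1}{n}$ is odd, because $(1+x)^{2^n-1}\equiv1+x+\dots+x^{2^n-1}$ modulo $2$.
\end{proof}

\section{An example and an open question}

The example below is a special case of a construction in \cite[Ex.~5.3]{MPP}. It shows that in Theorem \ref{thm:para}(iv) the condition $h(X)=2^n-1$ cannot be weakened to the oddness of $\binom{h(X)}{n}$.

\begin{ex}\label{ex:parity}
\underline{A threefold with $q=4$, $\binom{h(X)}{3}$ odd and $p_g>\chi+q-1$.}\\
Let $T$ be a smooth ample divisor in an abelian fourfold $B$ and let $Y\subset\pp^3$ be a smooth quintic surface, so that $q(Y)=0$ and $p_g(Y)=4$. Let $X\subset T\times Y$ be a general complete intersection of two very ample divisors.

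By the Lefschetz theorem, pull-back identifies $\Pic^0(B)$ with $\Pic^0(X)$. For $\eta\in\Pic^0(B)$ and $i\le2$, Kodaira vanishing and the K\"unneth formula give
$$H^i(X,\eta)\cong H^i(T\times Y,\eta)\cong\bigoplus_{a+b=i}H^a(B,\eta)\otimes H^b(\OO_Y).$$
For $\eta\ne0$ these groups vanish, so $V_k(X)=\{0\}$ for $k=1,2,3$ by Serre duality. For $\eta=0$ we get $q=4$ and $h^{0,2}=6+4=10$.

Two ample divisors always meet on the surface $\{x\}\times Y$, so $X\to T$ is surjective. Moreover $H^3(\OO_B)\to H^3(\OO_T)$ is injective, since $H^3(\OO_B(-T))=0$. Hence any three independent $1$-forms on $X$ have nonzero wedge product, and by Theorem \ref{thm:cr} the threefold $X$ has no Albanese general type fibration.

So $X$ satisfies all the hypotheses of \cite[Thm.~1.2(iv)]{MPP}, with $q=n+1$ and $\binom{h(X)}{3}=\binom{11}{3}=165$ odd. However,
$$p_g-\chi=h^{0,2}-q+1=7>3=q-1.$$
\end{ex}

The argument given in \cite{MPP} for the ``if'' direction uses a criterion of Lazarsfeld and Popa \cite{LP} for $|K_X|$ to be a component of $\cP$. That criterion requires $p_g\le\chi+q-1$, which fails in the example.

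The bound of Theorem \ref{thm:para}(i) is attained by smooth ample divisors in abelian varieties, but it is not optimal for every $q$. For $n=3$ it reads $h^{0,2}\ge3q-6$, and for $q\ge5$ a stronger inequality is proved by Gonz\'alez-Alonso \cite[Thm.~1.1]{GA}.

\begin{qst}
Can equality hold in $p_g-\chi\ge(n-1)(q-n)+1$ for a variety as in Theorem \ref{thm:para} with $n\ge4$ and $q>n+1$?
\end{qst}

\end{document}
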